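# Optimistic gradient descent–ascent beats the 1/ε barrier in every quantum zero-sum game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Vlatakis-Gkaragkounis and Xiong proved that quantum zero-sum games satisfy a Hölder error bound with an unspecified exponent, and that optimistic gradient descent–ascent (OGDA) converges linearly if some equilibrium has full rank. We prove that on *every* game the last iterate of OGDA has duality gap $O(t^{-1-c})$, with an explicit game-dependent $c>0$. When the equilibrium is unique, we determine the exact worst-case order of convergence in distance. Our exponents are twice those previously known. The proof rests on a general fact: a semialgebraic monotone operator cannot rotate slowly without dissipating. We also show that full rank is necessary for a linear error bound on the gap, and we prove the authors' conjecture on optimistic matrix multiplicative weights (OMMWU).

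## 1. Introduction

### Setting

Let $E=\mathbb H^{d_A}\oplus\mathbb H^{d_B}$ be the space of pairs of Hermitian matrices, with Frobenius norm $|\cdot|$. Let $\mathcal Z$ be the set of pairs $z=(\alpha,\beta)$ of density matrices, and $\mathcal N(z)$ its normal cone at $z$. Alice minimizes and Bob maximizes
$$\operatorname{tr}[U(\alpha\otimes\beta)]=\langle\alpha,\Xi\beta\rangle,\qquad \|U\|_{\rm op}\le1 .$$
The operator $F(z)=(\Xi\beta,-\Xi^\dagger\alpha)$ is linear and skew. Let $L>0$ be a Lipschitz constant for it, and let $\mathcal Z^*$ be the equilibrium set. Put
$$\operatorname{dist}(z)=\min_{z^*\in\mathcal Z^*}|z-z^*|,\quad \operatorname{gap}(z)=\max_{z'\in\mathcal Z}\langle F(z),z-z'\rangle,\quad \operatorname{res}(z)=\min_{n\in\mathcal N(z)}|F(z)+n| .$$
Since $\mathcal Z$ has diameter at most 2, $\operatorname{gap}\le2\operatorname{res}$.

Let $q$ and $p$ be the least numbers in $[1,\infty)$ for which some $K$ satisfies
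$$\operatorname{dist}^q\le K\operatorname{gap},\qquad \operatorname{dist}^p\le K\operatorname{res}\qquad\text{on }\mathcal Z .$$
They exist (see Section 2), and $p\le q$. In the language of [1, 3], $p-1$ is the best parameter of saddle-point metric subregularity.

The *slack* of an equilibrium is $s(z)=(\Xi\beta-\mathrm{val}\cdot I,\ \mathrm{val}\cdot I-\Xi^\dagger\alpha)$, where val is the value of the game. We view pairs as block-diagonal matrices and define the *complementarity defect*
$$k=\min_{z\in\mathcal Z^*}\big(d_A+d_B-\operatorname{rank}z-\operatorname{rank}s(z)\big)\le d_A+d_B-2 .$$
Thus $k=0$ means that a strictly complementary equilibrium exists.

Both algorithms start from $x_0=z_0\in\mathcal Z$ and iterate
$$z_{t+1}=\arg\min_{z\in\mathcal Z}\{\eta\langle F(z_t),z\rangle+D(z,x_t)\},\qquad x_{t+1}=\arg\min_{z\in\mathcal Z}\{\eta\langle F(z_{t+1}),z\rangle+D(z,x_t)\}.$$
OGDA uses $D(z,x)=\frac12|z-x|^2$. OMMWU uses the quantum relative entropy.

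### Best previous results

* Su, Vlatakis-Gkaragkounis and Xiong [1] prove that $q<\infty$. If some equilibrium has full rank, they prove that $q=1$ and that OGDA converges linearly. They ask whether full rank is necessary for $q=1$, and how $q$ relates to ranks. They conjecture that OMMWU converges linearly when the equilibrium is unique and has full rank. Their companion paper [2] gives games on which the two methods converge only polynomially.
* On all games, averaged iterates have gap $O(1/t)$ [4], and the last iterate of OGDA has gap $O(t^{-1/2})$ [5, 6].
* For $p>1$, Wei et al. [3, Theorem 8] give the first bound below. Combining it with [5] gives the second:
$$\operatorname{dist}(z_t)=O\big(t^{-\frac1{2(p-1)}}\big),\qquad \operatorname{gap}(z_t)=O\big(t^{-\frac p{2(p-1)}}\big).\tag{1}$$
The gap bound does not beat $1/t$ when $p\ge2$. Borwein, Li and Tam [7] obtain the same distance exponent for averaged fixed-point iterations.
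* For the proximal point method, the doubled exponents are known under the stronger growth condition $\langle y,x-\Pi x\rangle\ge c\operatorname{dist}(x)^{p+1}$ for $y\in T(x)$, where $\Pi$ projects onto the zeros of the operator $T$ [8, §8.4]. The left side vanishes for a skew operator. Faster rates can also be obtained by modifying the algorithm with restarts [9].
* For semidefinite programs, ADMM and PDHG converge linearly when their limit is strictly complementary [10–12]. A log-det variant of PDHG does so whenever a strictly complementary solution exists [13].

### New results

**Theorem 1 (OGDA on every game).** Fix any game and any $0<\eta\le1/(3L)$.

**(a)** Every run of OGDA has finite length and converges to an equilibrium $z_\infty$. If $p=1$, the convergence is geometric. If $p>1$, then for $t\ge1$,
$$|z_t-z_\infty|\le C\,t^{-\frac1{p-1}},\qquad \operatorname{gap}(z_t)\le C\,t^{-\frac p{p-1}},$$
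where $C$ depends only on the game, $\eta$ and $z_\infty$. Moreover $\sup_{z_0}\operatorname{gap}(z_t)=O(1/t)$.

**(b)** If $p>1$, then $\sup_{z_0}\operatorname{dist}(z_t)=\Omega(t^{-1/(p-1)})$ and $\sup_{z_0}\operatorname{gap}(z_t)=\Omega(t^{-q/(p-1)})$.

Both exponents in (1) are doubled, with no hypothesis on the game and no change to the algorithm. For a game with a unique equilibrium, $\sup_{z_0}\operatorname{dist}(z_t)$ either decays geometrically or is exactly $\Theta(t^{-1/(p-1)})$.

The argument also improves [7] for semialgebraic maps. The next theorem covers the proximal point and Douglas–Rachford methods for semialgebraic problems, including semidefinite programs.

**Theorem 2 (averaged iterations).** Let $R:\mathbb R^N\to\mathbb R^N$ be semialgebraic and nonexpansive, with a fixed point. Let $0<\lambda<1$ and $x_{t+1}=(1-\lambda)x_t+\lambda Rx_t$. Take $p>1$ such that $\operatorname{dist}(x,\operatorname{Fix}R)^p\le K|x-Rx|$ along the orbit; such a $p$ always exists. Then
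$$|x_t-x_\infty|=O(t^{-1/(p-1)}),\qquad |x_{t+1}-x_t|=O(t^{-p/(p-1)}).$$
In particular, every orbit has finite length.

**Theorem 3 (the exponents).**

**(a)** $q=1$ if and only if a full-rank equilibrium exists. Otherwise $q\ge2$.

**(b)** $q-1\le p\le q\le2^{k+1}$. If the equilibrium is unique, then $p\le2^{k+1}-1$.

**(c)** For every $k\ge0$, some game of defect $k$ has $q=2^{k+1}$. Among games with a unique equilibrium, $p$ is unbounded.

**(d)** Lebesgue-almost every game has a unique equilibrium and $p=1$. If $d_A\ne d_B$, almost no game has a full-rank equilibrium.

Consequently, on every game,
$$\operatorname{gap}(z_t)=O\big(t^{-1-1/(2^{k+1}-1)}\big).$$
By Theorems 1(b) and 3(b, c), no exponent larger than 1 bounds $\sup_{z_0}\operatorname{gap}(z_t)$ for all games.

Part (a) answers the necessity question of [1]. The upper bounds in (b) and the examples in (c) adapt Sturm's facial reduction argument [14]. The statements that $p=1$ in (b) and (d) are analogues of known facts about semidefinite programs [10–12].

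**Theorem 4 (the conjecture of [1], without uniqueness).** If a full-rank equilibrium exists, then OMMWU with $0<\eta\le1/3$ and any $z_0\succ0$ converges geometrically to an equilibrium.

**Limitations.** The multiplicative constants depend on the game and are not explicit. For a unique equilibrium, the worst-case gap exponent is located only within $[\frac p{p-1},\frac q{p-1}]$.

**Idea of the proof.** Consider an orbit that moves at speed $r$ within distance $d$ of a solution. To keep its speed for much longer than time $d/r$, it must turn. Fast turning is damped by the discretization. The loss in (1) comes from allowing slow, undamped turning, and we show that semialgebraic operators do not permit this.

## 2. Slow rotation forces dissipation

We use the following standard facts [15, 16]. For a function of $s>0$, a dot denotes $s\,\frac d{ds}$, the derivative in $\log s$.

* **(S1)** Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection.
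* **(S2)** For small $s>0$, a semialgebraic function $f(s)$ is zero or is a convergent Puiseux series. Hence a positive $f$ satisfies $f\asymp s^a$ for some $a$. Also, $f=O(s^a)$ implies $\dot f=af+o(s^a)$ and $\ddot f=O(s^a)$.
* **(S3)** Given finitely many semialgebraic functions of $s$ and of parameters, their common domain in $s$ splits into points and open intervals on which each function is $C^3$ and $\dot f,\ddot f,\dddot f$ have constant sign (possibly zero). The number of pieces is bounded independently of the parameters.

As a first application, suppose $\mathcal Z^*\neq\mathcal Z$ and let $\mu(\delta)=\inf\{\operatorname{res}(z):\operatorname{dist}(z)\ge\delta\}$ for small $\delta>0$. This function is semialgebraic. It is positive because $\mathcal Z$ is compact and $F+\mathcal N$ has closed graph. So $\mu\asymp\delta^a$ and $p=\max(1,a)$. The same argument gives the existence of $q$, and of $p$ in Theorem 2. If $\mathcal Z^*=\mathcal Z$, then $p=q=1$.

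In Sections 2–4, $T$ is a maximal monotone operator on an $N$-dimensional Euclidean space, with semialgebraic graph $G$. We fix a zero $x^*$ of $T$ and translate it to the origin. Constants may depend on $T$ and $x^*$.

For a triple $\pi=((x_i,y_i))_{i=0,1,2}\in G^3$, define
$$\varepsilon(\pi)=\max_{i,j}\langle x_i-x_j,y_i-y_j\rangle,\qquad \omega(\pi)=\langle x_1-x_0,\,y_2-y_0\rangle,$$
and write $u=x_1-x_0$, $v=y_1-y_0$. For positive $\kappa,r,d,h$, call $\pi$ **$\kappa$-rotating at $(r,d,h)$** if
$$|y_i|\le r,\quad |x_i|\le d,\quad |x_i-x_0|\le rh\quad(i=0,1,2),\qquad |\omega(\pi)|\ge\kappa r^2h .$$
Here $h$ plays the role of a time scale. Such a triple has $\varepsilon\le4rd$ and $h\le4d/(\kappa r)$.

The first lemma is in the spirit of Korn's inequality: the symmetric part of an operator controls how its skew part varies.

**Lemma 5.** Let $\pi(\lambda)$, $|\lambda|\le1$, be a $C^2$ curve in $G^3$, with dots denoting $d/d\lambda$. Suppose that all the functions
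$$\phi_{ij}(\lambda)=\langle x_i(\lambda)-x_j(0),\,y_i(\lambda)-y_j(0)\rangle$$
satisfy $|\ddot\phi_{ij}|\le M$. Then at $\lambda=0$,
$$|\langle\dot u,y_2-y_0\rangle+\langle\dot v,x_2-x_0\rangle|\le8(\varepsilon+\sqrt{M\varepsilon}),\tag{2}$$
$$|\langle u,y_2-y_0\rangle+\langle v,x_2-x_0\rangle|\le2\varepsilon.\tag{3}$$

*Proof.* By monotonicity and Taylor's theorem, $0\le\phi_{ij}(\pm\lambda)\le\varepsilon\pm\lambda\dot\phi_{ij}(0)+M\lambda^2/2$. Hence
$$|\dot\phi_{ij}(0)|\le\inf_{0<\lambda\le1}(\varepsilon/\lambda+M\lambda/2)\le2(\varepsilon+\sqrt{M\varepsilon}).$$
The expression in (2) equals $(\dot\phi_{10}-\dot\phi_{12}-\dot\phi_{00}+\dot\phi_{02})(0)$. The expression in (3) equals $(\phi_{10}+\phi_{20}-\phi_{12})(0)$. ∎

**Lemma 6.** For every $\kappa>0$ there are $h_0,C>0$ with the following property. For all $r,d>0$ there is a nonincreasing function $w:(0,\infty)\to[0,\infty)$ such that
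$$\int_0^\infty w(h)\,h\,dh\le Cd/r^3,$$
and $w(h)\,\varepsilon(\pi)\ge1$ whenever $h\ge h_0$ and $\pi$ is $\kappa$-rotating at $(r,d,h)$.

*Proof.* In Steps 1 and 2, "rotating" means $\kappa/2$-rotating.

**Step 1. There is $\theta>0$ such that every rotating triple with $h\ge1/\theta$ satisfies $\varepsilon d>\theta r^3h^2$.**

Suppose not. By (S1) there are semialgebraic functions $r,d,h,\pi$ of $s\in(0,1)$ such that $\pi$ is rotating at $(r,d,h)$ and
$$h\ge1/s,\qquad \varepsilon d\le s\,r^3h^2 .$$
By (S2), $rh\asymp s^a$ and $r\asymp s^b$ as $s\to0$. Since $h\to\infty$, we have $a<b$.

For small $s$, apply Lemma 5 to $\lambda\mapsto\pi(se^\lambda)$. By (S2), $x_i,\dot x_i,\ddot x_i$ are $O(d)$ and $y_i,\dot y_i,\ddot y_i$ are $O(r)$. So we may take $M=O(rd)$. Since $\varepsilon\le4rd$, the right sides of (2) and (3) are $O(\sqrt{\varepsilon rd})=o(r^2h)$.

Again by (S2), $\dot u=au+o(rh)$ and $\dot v=bv+o(r)$. Put $\omega'=\langle v,x_2-x_0\rangle$. Then (2) and (3) become
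$$a\omega+b\omega'=o(r^2h),\qquad \omega+\omega'=o(r^2h).$$
As $a\ne b$, this forces $\omega=o(r^2h)$, a contradiction.

**Step 2. Summing over scales.**

Put $h_0=1/\theta$. For given $r,d$, let $J\subset[h_0,8d/(\kappa r)]$ be the set of $h\ge h_0$ at which a rotating triple exists. For $h\in J$, let
$$\tau(h)=\sup_\pi\frac{r^3h^2}{d\,\varepsilon(\pi)}\le\frac1\theta,$$
where the supremum is over these triples. Set $\tau=0$ off $J$. We claim that
$$\int_0^\infty\tau(h)\,\frac{dh}h\le C,\tag{4}$$
where, throughout this step, $C$ denotes constants independent of $r$ and $d$.

Select a rotating triple $\pi$, semialgebraically in $(r,d,h)$, with $\varepsilon\le2r^3h^2/(d\tau)$. Let $f$ range over the coordinates of $x_i/d$, $y_i/r$ and $u/(rh)$. All of them satisfy $|f|\le1$.

Use the variable $\lambda=\log h$. By (S3), $\log J$ is a union of boundedly many points and intervals $I$ on which every $\dot f,\ddot f,\dddot f$ has constant sign. On such an $I$, the functions $f$, $|\dot f|$ and $|\ddot f|$ are monotone.

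The points within distance 3 of an end of $I$ contribute at most $6/\theta$ to (4). On the remaining part $I'$, define
$$\Lambda(\lambda)=\frac{rh}d+\sum_f\int_{\lambda-3}^{\lambda+3}|\dot f| .$$
Each $f$ has total variation at most 2 on $I$, and $rh/d\le8/\kappa$. Hence $\Lambda\le C$ and $\int_{I'}\Lambda\,d\lambda\le C$.

Fix $\lambda\in I'$ and write $\Lambda=\Lambda(\lambda)$. Monotonicity of $|\dot f|$ gives $|\dot f|\le\Lambda$ on $[\lambda-2,\lambda+2]$. Monotonicity of $|\ddot f|$ then gives, on $[\lambda-1,\lambda+1]$,
$$|\ddot f|\le\int_{\lambda-2}^{\lambda+2}|\ddot f|=|\dot f(\lambda+2)-\dot f(\lambda-2)|\le\Lambda .$$
So Lemma 5 applies around $\lambda$ with $M=Crd\Lambda$. We also have $|\dot u-u|\le Crh\Lambda$ and $|\dot v|\le Cr\Lambda$. Thus (2) yields
$$\tfrac\kappa2r^2h\le|\omega|\le C\big(r^2h\Lambda+\varepsilon+\sqrt{\varepsilon rd\Lambda}\big).$$
Divide by $r^2h$, and use $\varepsilon\le2r^3h^2/(d\tau)$, $rh/d\le\Lambda$ and $\tau\le1/\theta$. This gives $1\le C(\Lambda/\tau+\sqrt{\Lambda/\tau})$. Hence $\tau\le C\Lambda$ on $I'$, and (4) follows.

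**Step 3.** Define
$$w(b)=\frac{2d}{r^3}\int_b^\infty\tau(h)h^{-3}\,dh .$$
By Fubini's theorem and (4), $\int_0^\infty w(b)\,b\,db\le Cd/r^3$. A triple that is $\kappa$-rotating at scale $b\ge h_0$ is $\kappa/2$-rotating at every scale $h\in[b,2b]$. Therefore $w(b)\ge2\log2/\varepsilon\ge1/\varepsilon$. ∎

## 3. The continuous flow

We recall the following from [17, Theorem 3.1]. For $(x_0,y_0)\in G$ there is a unique Lipschitz curve $x:[0,\infty)\to\mathbb R^N$, starting at $x_0$, whose right derivative $-y(t)$ satisfies $y(t)\in T(x(t))$. It obeys $|y(t)|\le|y_0|$, and the distance between two such curves is nonincreasing. In particular, $|x(t)|$ and $|x(t+h)-x(t)|$ are nonincreasing in $t$.

**Proposition 7.** There are $h_0,C>0$ such that, whenever $r,d>0$, $|y_0|\le r$ and $|x_0|\le d$,
$$|x(t+h)-x(t)|\le rh/2\qquad\text{for all }h\ge h_0,\ t\ge Cd/r .$$

*Proof.* Apply Lemma 6 with $\kappa=1/(200(N+1)^2)$.

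**Choosing a good time.** Put $g(s,h)=\langle x(s+h)-x(s),\,y(s+h)-y(s)\rangle\ge0$. Since $g=-\frac12\partial_s|x(s+h)-x(s)|^2$ for almost every $s$,
$$\int_0^\infty g(s,h)\,ds\le r^2h^2/2 .$$
Call the pair of times $(s,s+h)$ *bad* if $w(h)g(s,h)\ge1$, and set
$$\Gamma(s)=\int_0^\infty\mathbf 1[(s,s+h)\text{ is bad}]\,\frac{dh}h .$$
Then $\int_0^\infty\Gamma\le\frac{r^2}2\int_0^\infty w(h)h\,dh\le C_0d/r$.

Let $\zeta=\kappa^2/10$. By Markov's inequality and the one-sided Hardy–Littlewood maximal inequality, each of the two conditions
$$\Gamma(s)\le\zeta,\qquad \sup_{a>0}\frac1a\int_s^{s+a}\Gamma\le\zeta$$
fails on a set of measure at most $C_0d/(\zeta r)$. Fix $s\le3C_0d/(\zeta r)$ satisfying both, and put
$$m_h=\frac{x(s+h)-x(s)}{rh}.$$

**An approximate orthogonality relation.** Let $0<a\le b$ with $b\ge h_0$. Choose $\sigma\in(0,a)$ and $\rho\in(b,(1+\kappa)b)$ uniformly and independently.

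For any time $s'$, the set of $h\le H$ with $(s',s'+h)$ bad has measure at most $H\,\Gamma(s')$. So the pairs $(s,s+\sigma)$, $(s,s+\rho)$ and $(s+\sigma,s+\rho)$ are bad with probabilities at most $\zeta$, $2\zeta/\kappa$ and $2\zeta/\kappa$. These sum to at most $\kappa/2$.

Suppose none of the three pairs is bad. Since $w$ is nonincreasing, the triple at times $(s,s+\rho,s+\sigma)$ has $w(2b)\varepsilon<1$. So it is not $\kappa$-rotating at $(r,d,2b)$. It satisfies the three size constraints, and therefore $|\omega|<2\kappa r^2b$. Replacing $\rho$ by $b$ changes $\omega$ by at most $2\kappa r^2b$. Hence
$$|\langle x(s+b)-x(s),\,y(s+\sigma)-y(s)\rangle|\le4\kappa r^2b .$$

In all cases the left side is at most $2r^2b$. Since $\mathbb E\,y(s+\sigma)=-rm_a$, taking expectations gives $|\langle m_b,\,m_a+y(s)/r\rangle|\le5\kappa$. Subtracting the case $a=b$, we obtain
$$\big|\langle m_b,m_a\rangle-|m_b|^2\big|\le10\kappa\qquad(0<a\le b,\ b\ge h_0).\tag{5}$$

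**Using finite dimension.** Suppose $|m_h|>1/2$ for some $h\ge h_0$. The map $b\mapsto m_b$ is continuous and tends to 0 as $b\to\infty$. So there are $h<b_{N+1}<\dots<b_1$ with $|m_{b_i}|^2=i/(4(N+1))$.

By (5), the Gram matrix of these $N+1$ vectors is entrywise within $10\kappa$ of the matrix $\min(i,j)/(4(N+1))$. The inverse of $(\min(i,j))_{ij}$ is tridiagonal with absolute row sums at most 4. So the least eigenvalue of the Gram matrix is at least
$$\frac1{16(N+1)}-10\kappa(N+1)>0 .$$
This is impossible in dimension $N$. Thus the claimed bound holds at time $s$, and hence at all later times. ∎

## 4. Discrete orbits

Call a sequence $(x_t,y_t,r_t)_{t\ge0}$ **$A$-admissible** if $(x_t,y_t)\in G$, $r_t\ge|y_t|$, and the errors $e_t=x_t-x_{t-1}+y_t$ satisfy
$$|e_t|^2+|y_t-y_{t-1}|^2+(r_t^2-|y_t|^2)\le A\,(r_{t-1}^2-r_t^2)\qquad(t\ge1).\tag{6}$$
Here $A>0$. Then $r_t$ is nonincreasing, and $|x_t-x_{t-1}|\le Br_{t-1}$ with $B=1+\sqrt A$.

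**Proposition 8.** There are $\gamma\in(0,1)$ and $C$, depending only on $T,x^*,A$, such that every $A$-admissible sequence with $r_t>0$ satisfies
$$r_{t+n}^2\le(1-\gamma)r_t^2\qquad\text{for all }n\ge C\,(1+|x_t-x^*|/r_t).$$

*Proof.* We may take $t=0$. Put $r=r_0$ and $d=|x_0-x^*|+r$. It suffices to prove $r_{2n}^2\le(1-\gamma)r^2$ for $n\ge Cd/r$.

We first make a comparison of Crandall–Liggett type. Let $x(s)$ be the flow from $x_0$, let $\tilde x(s)$ interpolate the iterates linearly, and put $\Delta=\tilde x-x$. For almost every $s\in(j-1,j)$,
$$\tfrac12\tfrac d{ds}|\Delta|^2=-\langle x_j-x(s),y_j-y(s)\rangle+\langle x_j-\tilde x(s),y_j-y(s)\rangle+\langle\Delta,e_j\rangle\le2Br^2+|\Delta||e_j| .$$
By (6), $\sum_{j\le2n}|e_j|\le r\sqrt{2nA}$. So $\bar\Delta=\max_{[0,2n]}|\Delta|$ satisfies $\bar\Delta^2\le8Br^2n+2\bar\Delta\,r\sqrt{2nA}$. Hence $\bar\Delta\le C_1r\sqrt n$ for some $C_1=C_1(A)\ge1$.

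Let $h=\lceil20C_1\sqrt n\rceil$. If $C$ is large, then $h_0\le h\le n$ and Proposition 7 applies from time $n$ on. Thus
$$|x_{i+h}-x_i|\le rh/2+2\bar\Delta\le0.6\,rh\qquad(n\le i\le2n-h).\tag{7}$$

Suppose $r_{2n}^2>(1-\gamma)r^2$. The interval $(n,2n]$ contains at least $n/(2h)$ disjoint blocks $(i,i+h]$. On one of them, the left sides of (6) sum to some $S\le2A\gamma r^2h/n$. Choose $\gamma\le1/100$ so small that $2A\gamma(21C_1)^2\le1/100$. Then $hS\le r^2/100$.

On this block, $|y_{i+1}|^2\ge r_{i+1}^2-S\ge0.98r^2$. For every $j$ in the block,
$$|y_j-y_{i+1}|\le\sqrt{hS}\le0.1r,\qquad |e_j|\le0.1r .$$
Summing $x_j-x_{j-1}=-y_j+e_j$ over the block gives $|x_{i+h}-x_i|\ge0.7\,rh$. This contradicts (7). ∎

**Corollary 9.** Let $\nu\in[0,1]$. Suppose an $A$-admissible sequence has $r_0\le K$ and $|x_t-x^*|\le Kr_t^\nu$ whenever $r_t>0$. If $\nu<1$, then $r_t\le Ct^{-1/(1-\nu)}$. If $\nu=1$, then $r_t$ decays geometrically. The constants depend only on $T,x^*,A,K,\nu$.

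*Proof.* Let $\rho_j=K(1-\gamma)^{j/2}$. By Proposition 8, at most $C'\rho_j^{\nu-1}$ indices $t$ have $r_t\in(\rho_{j+1},\rho_j]$. So $r_t\le\rho_j$ after $O(\rho_j^{\nu-1})$ steps if $\nu<1$, and after $O(j)$ steps if $\nu=1$. ∎

**Proof of Theorem 2.** The operator $T=\lambda(I-R)$ is maximal monotone and semialgebraic. Nonexpansiveness gives
$$\langle Tx-Tx',x-x'\rangle\ge\tfrac1{2\lambda}|Tx-Tx'|^2 .$$
Put $y_t=Tx_t$ and $r_t=|y_t|$. Since $x_t-x_{t-1}=-y_{t-1}$, we get $e_t=y_t-y_{t-1}$ and $r_{t-1}^2-r_t^2\ge(\lambda^{-1}-1)|e_t|^2$. So (6) holds with $A=2\lambda/(1-\lambda)$.

By the Krasnosel'skiĭ–Mann theorem, $x_t$ converges to a fixed point $x_\infty$, and its distance to each fixed point is nonincreasing. Hence $|x_t-x_\infty|\le2\operatorname{dist}(x_t,\operatorname{Fix}R)=O(r_t^{1/p})$. Apply Corollary 9 with $x^*=x_\infty$ and $\nu=1/p$. ∎

## 5. Proof of Theorem 1

Put $g=\eta F$ and $T=g+\mathcal N$. This operator is maximal monotone and semialgebraic, and its zero set is $\mathcal Z^*$.

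**The standard descent inequality** (cf. [3]). We derive it for both algorithms. Suppose some norm satisfies
$$D(z,x)\ge\tfrac12\|z-x\|^2,\qquad \|g(z)-g(x)\|_*\le\tfrac13\|z-x\| .$$
For $z^*\in\mathcal Z^*$, define nonnegative numbers $a_t,c_t,V_t$ by
$$a_t^2=2D(z_t,x_{t-1}),\qquad c_t^2=2D(x_t,z_t),\qquad V_t(z^*)=2D(z^*,x_t)+c_t^2/3 .$$
A minimizer $z$ of $\langle\xi,\cdot\rangle+D(\cdot,x)$ over $\mathcal Z$ satisfies $\langle\xi,z-z'\rangle\le D(z',x)-D(z',z)-D(z,x)$ for all $z'\in\mathcal Z$. Apply this with $(z,z')=(x_{t+1},z^*)$ and with $(z,z')=(z_{t+1},x_{t+1})$. Add the results and use $\langle g(z_{t+1}),z_{t+1}-z^*\rangle\ge0$:
$$2D(z^*,x_{t+1})+c_{t+1}^2+a_{t+1}^2\le2D(z^*,x_t)+\tfrac23(a_{t+1}+c_t)c_{t+1}.$$
The last term is at most $\frac12a_{t+1}^2+\frac13c_t^2+\frac59c_{t+1}^2$. Therefore
$$V_{t+1}(z^*)+\tfrac12a_{t+1}^2+\tfrac19c_{t+1}^2\le V_t(z^*).\tag{8}$$

**OGDA is admissible.** We use a variant of the potentials in [5, 6]. Now $c_t=|x_t-z_t|$. Put $e_t=g(x_t)-g(z_t)$, so that $|e_t|\le c_t/3$.

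Let $y_0$ be the least-norm element of $T(x_0)$. For $t\ge1$, let $y_t=x_{t-1}-x_t+e_t$. The optimality condition for $x_t$ says that $y_t\in T(x_t)$. Set
$$r_t^2=|y_t|^2+c_t^2/3,\qquad\text{so that }r_0=\eta\operatorname{res}(z_0).$$

Fix $t$, and let $u=x_t-z_{t+1}$ and $v=x_t-x_{t+1}$. The normal-cone conditions at $x_t$, $z_{t+1}$ and $x_{t+1}$ give
$$\langle y_t-g(x_t),u\rangle\ge0,\qquad\langle u+e_t-g(x_t),v-u\rangle\ge0,\qquad\langle y_{t+1}-g(x_{t+1}),-v\rangle\ge0 .$$
Add these to $\langle g(x_t)-g(x_{t+1}),v\rangle=0$ to obtain
$$\langle y_t,u\rangle+\langle u+e_t,v-u\rangle-\langle y_{t+1},v\rangle\ge0 .$$
Since $|v-u|=c_{t+1}$ and $y_{t+1}-v=e_{t+1}$, polarization turns this into
$$|y_{t+1}|^2+|y_t-u|^2+c_{t+1}^2\le|y_t|^2+2\langle e_t,v-u\rangle+|e_{t+1}|^2 .$$
The last two terms sum to at most $\frac13c_t^2+\frac49c_{t+1}^2$. Hence
$$r_t^2-r_{t+1}^2\ge|y_t-u|^2+\tfrac29c_{t+1}^2 .$$
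Also $|y_{t+1}-y_t|\le\frac43c_{t+1}+|y_t-u|$. So the three terms on the left of (6), at index $t+1$, are at most $\frac12$, $9$ and $\frac32$ times $r_t^2-r_{t+1}^2$. Thus (6) holds with $A=11$.

**Part (a).** By (8), $a_t,c_t\to0$, so $y_t\to0$. Any cluster point $z_\infty$ of $(x_t)$ is therefore an equilibrium. Applying (8) with $z^*=z_\infty$ shows that $x_t\to z_\infty$.

Let $z^*$ be the equilibrium nearest to $x_t$. By (8), $|z_\infty-z^*|^2\le V_t(z^*)\le\operatorname{dist}(x_t)^2+r_t^2$. Since $\operatorname{res}(x_t)\le r_t/\eta$ and $r_t\le\eta\max_{\mathcal Z}|F|$,
$$|x_t-z_\infty|\le2\operatorname{dist}(x_t)+r_t\le Kr_t^{1/p},$$
with $K$ independent of the run. So Corollary 9 applies with $x^*=z_\infty$ and $\nu=1/p$.

We have $|z_t-x_t|\le\sqrt3\,r_t$ and $\operatorname{gap}(x_t)\le2r_t/\eta$, and the gap is Lipschitz. This gives the stated rates. The length is finite because $\sum_t r_t<\infty$.

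For the uniform $O(1/t)$ bound, apply Corollary 9 with $\nu=0$ and one fixed equilibrium $x^*$ for all runs.

**Part (b).** Since $p>1$, we have $\mu(\delta)\asymp\delta^p$. So for small $\delta$ there is $z_0$ with $\operatorname{dist}(z_0)\ge\delta$ and $r_0\le C\delta^p$. Then
$$|z_t-z_0|\le(Bt+\sqrt3)r_0\le C't\delta^p .$$
Take $\delta=ct^{-1/(p-1)}$ with $c$ small. Then $\operatorname{dist}(z_t)\ge\delta/2$, and $\operatorname{gap}(z_t)\ge(\delta/2)^q/K$. ∎

## 6. Proof of Theorem 3

For (a) and (b), subtract $\mathrm{val}\cdot I$ from $U$. This does not change dist, gap or res. Now
$$\operatorname{gap}(z)=-\lambda_{\min}(\Xi\beta)-\lambda_{\min}(-\Xi^\dagger\alpha),$$
and both terms are nonnegative. In particular, $z\in\mathcal Z$ is an equilibrium if and only if $F(z)\succeq0$.

Fix $\bar z=(\bar\alpha,\bar\beta)$ in the relative interior of $\mathcal Z^*$, and put $\bar s=F(\bar z)=(\bar s_A,\bar s_B)$. Let $P$ and $Q$ be the ranges of $\bar z$ and $\bar s$. They are orthogonal because $\langle\bar z,F\bar z\rangle=0$. Every equilibrium is supported in $P$, and its slack is supported in $Q$. Hence $R=(P\oplus Q)^\perp$ has dimension $k$.

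### Part (a)

Sufficiency is proved in [1]. Suppose that no equilibrium has full rank. We construct points at distance $\Omega(\theta)$ from $\mathcal Z^*$ with gap $O(\theta^2)$.

For $X,Y\in\{P,Q,R\}$, let $E_{XY}$ consist of the elements of $E$ supported in the blocks $XY$ and $YX$. Set
$$(V_1,V_2)=\begin{cases}(E_{PP},\ E_{PQ})&\text{if }R=0,\\ (E_{PP}\oplus E_{PR},\ E_{RR})&\text{if }R\ne0.\end{cases}$$
In both cases $V_2\neq0$. Indeed, if $R=0$ then $Q\neq0$, while $P$ meets the spaces of both players.

Let $\pi_i$ be the orthogonal projection onto $V_i$. Define $\Phi H=(\pi_2H,\pi_2FH)$ on $E$, and let $M=\pi_1F:V_1\oplus V_2\to V_1$. By skewness, $M^*=-(\pi_1+\pi_2)F|_{V_1}$, so $\ker M^*=\ker M\cap\ker\Phi$. Therefore $\mathcal L=\Phi(\ker M)$ satisfies
$$\dim\mathcal L=\dim\ker M-\dim\ker M^*=\dim V_2>0 .$$

If $R=0$, choose any $H\in\ker M$ with $\Phi H\ne0$.

If $R\ne0$, we argue as in Tucker's theorem on skew matrices. For $H,H'\in\ker M$,
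$$\langle\pi_2H,\pi_2FH'\rangle+\langle\pi_2FH,\pi_2H'\rangle=\langle H,FH'\rangle+\langle FH,H'\rangle=0 .$$
By the dimension count, $\mathcal L^\perp\subset V_2\times V_2$ is $\mathcal L$ with its two coordinates swapped. By separation, either $\mathcal L$ contains a pair of matrices positive definite on $R$, or $\mathcal L^\perp$ contains a nonzero positive semidefinite (PSD) pair. Either way, we can choose $H\in\ker M$ such that $\Phi H$ is a nonzero PSD pair.

In both cases, the compression of $H$ to $\ker\bar z$ is PSD, and so is the compression of $FH$ to $\ker\bar s$. By Schur complements, for small $\theta>0$,
$$\bar z+\theta H\succeq-C\theta^2I,\qquad \bar s+\theta FH\succeq-C\theta^2I .$$
Normalize the two blocks of $\bar z+\theta H+C\theta^2I$ to obtain $z(\theta)\in\mathcal Z$. The normalizing factors are $1+O(\theta)$, so $\operatorname{gap}(z(\theta))=O(\theta^2)$.

The linear map $\Phi$ vanishes on $\mathcal Z^*$, on $(\bar\alpha,0)$ and on $(0,\bar\beta)$. Hence $\Phi z(\theta)=\theta\,\Phi H+O(\theta^2)$, and $\operatorname{dist}(z(\theta))=\Omega(\theta)$. Thus $q\ge2$.

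### Part (b)

**The bound $q\le p+1$.** Let $\delta=\operatorname{dist}(z)>0$ and $\lambda=\delta^2/(4\operatorname{gap}(z))$. By Minty's theorem there is $z'\in\mathcal Z$ with $(z-z')/\lambda\in F(z')+\mathcal N(z')$. Then
$$|z-z'|^2/\lambda\le\langle F(z'),z-z'\rangle=\langle F(z),z-z'\rangle\le\operatorname{gap}(z).$$
So $|z-z'|\le\delta/2$, which gives $\operatorname{dist}(z')\ge\delta/2$ and $\operatorname{res}(z')\le2\operatorname{gap}(z)/\delta$. Hence $\delta^{p+1}\le C\operatorname{gap}(z)$.

**Sturm's bound** [14]. Let $\mathcal A\subset\mathbb H^n$ be an affine space containing a PSD matrix of rank at least $n-j$, and let $\mathcal A_+$ be its set of PSD elements. Then, for PSD $X$ in a bounded set,
$$\operatorname{dist}(X,\mathcal A_+)\le C\operatorname{dist}(X,\mathcal A)^{2^{-j}}.\tag{9}$$

We recall the proof, since we also need its reduction step. Let $S\succeq0$ be orthogonal to $\mathcal A$. Let $X'$ be the compression of $X$ to $\ker S$, and let $\mathcal A'\supset\mathcal A_+$ consist of the elements of $\mathcal A$ supported on $\ker S$. Then
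$$|X-X'|\le C\langle S,X\rangle^{1/2},\qquad \operatorname{dist}(X',\mathcal A')\le C\big(\operatorname{dist}(X,\mathcal A)+\langle S,X\rangle^{1/2}\big).\tag{10}$$
The first bound follows from $|X_{il}|^2\le X_{ii}X_{ll}$ in an eigenbasis of $S$. The second holds because the distance to a nonempty intersection of two affine spaces is at most a constant times the sum of the distances to them.

If $\mathcal A$ contains a positive definite matrix, project $X$ onto $\mathcal A$ and mix with that matrix, with weight $O(\operatorname{dist}(X,\mathcal A))$. This gives (9) with exponent 1. Otherwise, separation gives a nonzero $S$ as above. Since $\langle S,X\rangle\le C\operatorname{dist}(X,\mathcal A)$, (9) follows from (10) by induction on $j$.

**Application to games.** Let $z\in\mathcal Z$, and let $s=(s_A,s_B)\succeq0$ range over a bounded set. Take
$$\mathcal A=\{\alpha'\oplus(-\Xi^\dagger\alpha'):\operatorname{tr}\alpha'=1\},\qquad S=\bar s_A\oplus\bar\beta,\qquad X=\alpha\oplus s_B .$$
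Then $S\perp\mathcal A$, and $\mathcal A_+$ corresponds to Alice's optimal strategies. The element $\bar\alpha\oplus\bar s_B$ has rank $\dim\ker S-k$. Apply (10), and then (9) on $\ker S$ with $j=k$. Do the same for Bob.

The two nonnegative quantities $\langle S,X\rangle$ sum to $\langle z,\bar s\rangle+\langle s,\bar z\rangle=\langle s-F(z),\bar z\rangle$. Hence
$$\operatorname{dist}(z)^{2^{k+1}}\le C\big(|s-F(z)|^2+\langle s-F(z),\bar z\rangle\big).\tag{11}$$
Taking $s=F(z)+\operatorname{gap}(z)I$ gives $q\le2^{k+1}$.

Now suppose the equilibrium is unique, and put $\rho=\operatorname{res}(z)$ and $\delta=|z-\bar z|$. The least-norm element of $F(z)+\mathcal N(z)$ has the form
$$F(z)-s+(\lambda_AI,\lambda_BI),\qquad s\succeq0,\quad\langle s,z\rangle=0 .$$
Pair it with $(\alpha,0)$ and with $(0,\beta)$, and use $|\langle\alpha,\Xi\beta\rangle|\le\operatorname{gap}(z)\le2\rho$. This gives $|\lambda_A|,|\lambda_B|\le3\rho$, so $|s-F(z)|\le C\rho$.

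Since $\langle s-F(z),z\rangle=0$, (11) gives $\delta^{2^{k+1}}\le C\rho(\rho+\delta)$. So either $\delta\le\rho$ or $\delta^{2^{k+1}-1}\le2C\rho$. As $\delta\le2$, this proves $p\le2^{k+1}-1$.

### Part (c)

Let $m\ge1$, index Alice's basis by $0,\dots,m$, and put
$$\ell_1(\alpha)=\alpha_{11},\qquad \ell_j(\alpha)=\alpha_{jj}-\operatorname{Re}\alpha_{0,j-1}\quad(2\le j\le m).$$
Game I has $\Xi^\dagger\alpha=\frac12\operatorname{diag}(\ell_1,\dots,\ell_m)$. Game II has $\Xi^\dagger\alpha=\frac12\operatorname{diag}(\ell_1,\dots,\ell_m,-\ell_2,\dots,-\ell_m)$.

Both games have value 0. The conditions $\ell_j\le0$ force $\alpha_{11}=\dots=\alpha_{mm}=0$ in turn, so Alice's only optimal strategy is $|0\rangle\langle0|$.

The pure state along $(1,\theta^{2^{m-1}},\dots,\theta^2,\theta)$ is at distance $\Theta(\theta)$ from this strategy. It has $\ell_1\le\theta^{2^m}$ and $\ell_j=0$ for $j\ge2$. Pairing it with an optimal strategy of Bob shows that $q\ge2^m$ in both games.

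In Game I, $(\Xi\beta)_{00}=0$. So $\Xi\beta\succeq0$ forces row 0 to vanish, that is, $\beta_{jj}=0$ for $j\ge2$. The equilibrium is therefore unique, and $p\ge2^m-1$ by (b).

In Game II, Bob's maximally mixed state is optimal and gives Alice a slack of rank one. Hence $k\le m-1$. By (b), $k=m-1$ and $q=2^{k+1}$.

### Part (d)

Fix $U$. The operator $(F+\mathcal N)^{-1}$ is maximal monotone, and it is defined everywhere because $\mathcal Z$ is compact. By Mignot's theorem [18], it is single-valued and differentiable at almost every $y\in E$. At such a $y$, with value $z^*$,
$$|z-z^*|\le C|y'-y|\qquad\text{whenever }y'\in F(z)+\mathcal N(z)\text{ is close to }y .$$

Write $y=(-Y_A,Y_B)$. Replacing $U$ by $U+Y_A\otimes I+I\otimes Y_B$ replaces $F+\mathcal N$ by $F+\mathcal N-y$. So the new game has a unique equilibrium and $p=1$. The set of games with these two properties is semialgebraic, hence measurable. Fubini's theorem gives the first claim.

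Suppose $d_A>d_B$; the other case is symmetric. A full-rank equilibrium has zero slack. For the new game, this requires $Y_A\in\Xi(\mathbb H^{d_B})+\mathbb RI$. That subspace has dimension at most $d_B^2+1<d_A^2$, so Fubini's theorem gives the second claim. ∎

## 7. Proof of Theorem 4

Use the norm $\|(\alpha,\beta)\|^2=\|\alpha\|_1^2+\|\beta\|_1^2$. Pinsker's inequality gives $D(z,x)\ge\frac12\|z-x\|^2$. Since $\|U\|_{\rm op}\le1$, we have $\|F(H)\|_*\le\|H\|$. So (8) holds for $\eta\le1/3$.

Let $\bar z$ be a full-rank equilibrium. As in [3, 13], bounded divergence from $\bar z$ keeps the iterates away from the boundary. Indeed, (8) bounds
$$-\operatorname{tr}(\bar z\log x_t)\ge\lambda_{\min}(\bar z)\,\|\log x_t\|_{\rm op}.$$
Hence $x_t\succeq\sigma I$ for all $t$ and some $\sigma>0$.

On $\{x\in\mathcal Z:x\succeq\sigma I\}$, the logarithm is Lipschitz. For such $x$ we also have $D(z,x)\le C|z-x|^2$ for all $z\in\mathcal Z$. This follows from Taylor's theorem when $|z-x|\le\sigma/2$, and from boundedness of $D$ otherwise.

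The update rule says that $\eta F(z_{t+1})=\log x_t-\log x_{t+1}$, up to multiples of the identity in each block. Those multiples lie in $\mathcal N(z_{t+1})$. Therefore
$$\operatorname{res}(z_{t+1})\le C|x_{t+1}-x_t|\le C(a_{t+1}+c_{t+1}).$$
The linear error bound $\operatorname{dist}\le K\operatorname{gap}$ of [1] now gives $\operatorname{dist}(x_{t+1})\le C(a_{t+1}+c_{t+1})$.

Let $W_t=\min_{z^*\in\mathcal Z^*}V_t(z^*)$. Combining the bounds above with (8),
$$W_{t+1}\le C(a_{t+1}^2+c_{t+1}^2)\le9C\,(W_t-W_{t+1}).$$
So $W_t$ decays geometrically, and by (8) so do $a_t$ and $c_t$. Since $|z_{t+1}-z_t|\le a_{t+1}+c_t$, the iterates converge geometrically. Their limit is an equilibrium because $W_t\to0$. ∎

## References

1. Y. Su, E.-V. Vlatakis-Gkaragkounis, P. Xiong. Breaking 1/ε barrier in quantum zero-sum games: generalizing metric subregularity for spectraplexes. arXiv:2509.21570 (corrected version).
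2. Y. Su, E.-V. Vlatakis-Gkaragkounis, P. Xiong. Average- and last-iterate lower bounds for optimistic matrix mirror-prox in quantum zero-sum games. arXiv:2609.38835.
3. C.-Y. Wei, C.-W. Lee, M. Zhang, H. Luo. Linear last-iterate convergence in constrained saddle-point optimization. ICLR 2021.
4. F. Vasconcelos, E.-V. Vlatakis-Gkaragkounis, P. Mertikopoulos, G. Piliouras, M. I. Jordan. A quadratic speedup in finding Nash equilibria of quantum zero-sum games. *Quantum*, 2025.
5. Y. Cai, A. Oikonomou, W. Zheng. Tight last-iterate convergence of the extragradient and the optimistic gradient descent-ascent algorithm for constrained monotone variational inequalities. arXiv:2204.09228.
6. E. Gorbunov, A. Taylor, G. Gidel. Last-iterate convergence of optimistic gradient method for monotone variational inequalities. NeurIPS 2022.
7. J. M. Borwein, G. Li, M. K. Tam. Convergence rate analysis for averaged fixed point iterations in the presence of Hölder regularity. arXiv:1510.06823.
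8. Z. Jia, Y. Shehu, Y. Yao. Anderson acceleration of the proximal point method: the exact adaptive minimax, a spectral phase transition, and optimal safeguarding. arXiv:2607.24643.
9. V. Roulet, A. d'Aspremont. Sharpness, restart, and acceleration. *SIAM J. Optim.* 30, 2020.
10. S. Kang, X. Jiang, H. Yang. Local linear convergence of the alternating direction method of multipliers for semidefinite programming under strict complementarity. arXiv:2503.20142.
11. X. Jiang. Local linear convergence of the primal-dual hybrid gradient algorithm for semidefinite programming. arXiv:2607.08035.
12. L. Ding, H. Lu, J. Yang. On the local linear convergence of operator splitting methods for conic programming. arXiv:2608.16054.
13. L. Ding, J. Yang. A triangular log-det PDHG for semidefinite programming: complementarity selection and global linear convergence. arXiv:2611.03638.
14. J. F. Sturm. Error bounds for linear matrix inequalities. *SIAM J. Optim.* 10, 2000.
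15. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
16. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
17. H. Brezis. *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*. North-Holland, 1973.
18. F. Mignot. Contrôle dans les inéquations variationelles elliptiques. *J. Funct. Anal.* 22, 1976.
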